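\documentclass[twoside, a4paper,12pt]{amsart}

\usepackage{amsfonts}
\usepackage[hmarginratio=1:1]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{\large{Products of right noetherian semigroups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semigroup is called {\em right noetherian} when its right congruences satisfy the ascending chain condition.
Miller and Ru{\v s}kuc proved that a right noetherian monoid keeps this property on taking its direct product with a finite monoid, a finitely generated commutative monoid or a right noetherian inverse semigroup.
We give a short proof from first principles, which needs neither generating sets for congruences nor any structure theory.
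It applies equally to a factor that is a right noetherian monoid with finitely many principal right ideals.
We also shorten their classification of right noetherian free products.
\end{abstract}

\maketitle

\section{\large{Introduction}\nopunct}

We call a semigroup {\em right noetherian} if it has no infinite strictly ascending chain of right congruences or, what is the same, if all of its right congruences are finitely generated.
The general theory goes back to Hotzel \cite{Hotzel} and Kozhukhov \cite{Kozhukhov}.
Earlier, R{\'e}dei \cite{Redei} had shown that finitely generated commutative semigroups have this property, and Freyd \cite{Freyd} had derived that result from Hilbert's basis theorem.\par
Miller and Ru{\v s}kuc \cite{MR} examined the effect of the standard constructions on right noetherian semigroups.
The centre of their paper is the treatment of direct products.
Its three main results, which we gather into Theorem \ref{main}, concern a factor that is finite, commutative or inverse.
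Their method is to build a finite generating set for a given right congruence, and then to verify it by following sequences of elementary transitions.
For an inverse factor this is done first for groups and then for Brandt semigroups.
The general case is reached by induction along a principal series, using results on ideal extensions and Kozhukhov's description of right noetherian inverse semigroups.
For products of monoids, the finite case also follows from later work of Khosravi and Roueentan on noetherian acts \cite{KR}.
We know of no other proof of the commutative or the inverse case.\par
Our aim is to give a simpler proof of Theorem \ref{main}, in its full generality and without quoting any of these results.
We never generate a congruence.
Instead, we attach to it some data on the factors, and check that two {\em nested} congruences with the same data are equal.
For finite and commutative factors, this is the classical leading coefficient proof of Hilbert's basis theorem, carried over to congruences.
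The principal new step is Proposition \ref{ideals}, which deals with an inverse semigroup all at once, by recording a congruence on its principal right ideals.\par
Section 2 contains the elementary facts on chain conditions that we need.
The main theorem is proved in Section 3.
In Section 4, which is independent of the rest, we give a short proof of the classification of right noetherian free products from \cite{MR}.

\section{\large{Fundamental properties}\nopunct}

We say that a poset is {\em noetherian} if it satisfies the ascending chain condition.
A product of finitely many noetherian posets is noetherian.
An order-preserving map is {\em strict} if $p<q$ implies that $p$ and $q$ have different images.
Any poset admitting a strict map into a noetherian poset is clearly noetherian.\par
For a semigroup $T,$ let $\mathcal{C}(T)$ and $\mathcal{I}(T)$ be the posets of right congruences and of right ideals, with the empty set counted as a right ideal.
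One calls $T$ {\em weakly right noetherian} if $\mathcal{I}(T)$ is noetherian.
The additive monoid $\mathbb{N}_0$ is an obvious example.
So is every right noetherian semigroup, because a right ideal $I$ with at least two elements can be recovered from the right congruence whose only non-singleton class is $I.$\par
The next two lemmas are standard arguments about well-quasi-orders (see \cite{Higman} for the first).

\begin{lemma}
\label{subsequence}
Let $T$ be a weakly right noetherian semigroup.
Then every infinite sequence in $T$ has an infinite subsequence $t_1, t_2, \dots$ with $t_{i+1}\in t_iT^1$ for all $i.$
\end{lemma}

\begin{proof}
The right ideal generated by all the terms is generated by finitely many of them.
Hence, for some term $t_1,$ infinitely many later terms lie in $t_1T^1.$
Repeat the argument with those later terms to find $t_2,$ and so on.
\end{proof}

\begin{defn}
Let $T$ be a semigroup and let $P$ be a poset.
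We write $[T, P]$ for the set of all maps $f : T\to P$ such that $f(t)\leq f(tv)$ for all $t, v\in T,$ ordered pointwise.
\end{defn}

\begin{lemma}
\label{maps}
If $T$ is weakly right noetherian and $P$ is noetherian, then $[T, P]$ is noetherian.
\end{lemma}

\begin{proof}
Suppose that $f_1<f_2<\cdots,$ and choose $t_i\in T$ with $f_i(t_i)<f_{i+1}(t_i).$
Apply Lemma \ref{subsequence} to $(t_i).$
For consecutive indices $i<j$ of the resulting subsequence we have
$$f_i(t_i)<f_{i+1}(t_i)\leq f_j(t_i)\leq f_j(t_j).$$
This gives an infinite strictly ascending chain in $P,$ a contradiction.
\end{proof}

\section{\large{Direct products}\nopunct}

The three parts of the following statement are Theorems 4.9, 4.17 and 4.19 of \cite{MR}.

\begin{thm}
\label{main}
Let $S$ and $T$ be semigroups satisfying one of the following conditions:
\begin{enumerate}
\item $S$ is a finite monoid;
\item $S$ is a finitely generated commutative monoid and $T$ is a monoid;
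\item $S$ is a right noetherian inverse semigroup and $T$ is a monoid.
\end{enumerate}
Then $S\times T$ is right noetherian if and only if $T$ is right noetherian.
\end{thm}

The proof rests on two propositions, in which we multiply one coordinate at a time.

\begin{defn}
Let $D$ be a set and let $T$ be a semigroup.
A {\em $T$-congruence} on $D\times T$ is an equivalence relation $\rho$ such that
$$(d, m)\,\rho\,(c, n)\implies(d, mv)\,\rho\,(c, nv)\quad\text{for all }v\in T.$$
For a semigroup $S,$ an {\em $(S, T)$-congruence} is a $T$-congruence $\rho$ on $S\times T$ such that also
$$(s, m)\,\rho\,(t, n)\implies(su, m)\,\rho\,(tu, n)\quad\text{for all }u\in S.$$
\end{defn}

\begin{prop}
\label{basis}
Let $T$ be a right noetherian semigroup.
\begin{enumerate}
\item If $D$ is a finite set, then the poset of $T$-congruences on $D\times T$ is noetherian.
\item If $T$ is a monoid, then $\mathbb{N}_0\times T$ is right noetherian.
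\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ be any subset of $\mathbb{N}_0.$
For a $T$-congruence $\rho$ on $D\times T$ and $d\in D,$ put
\begin{align*}
\rho_d&=\{(m, n) : (d, m)\,\rho\,(d, n)\}\in\mathcal{C}(T),\\
I_d(\rho)&=\{m : (d, m)\,\rho\,(c, n)\text{ for some }c<d\text{ and }n\in T\}\in\mathcal{I}(T).
\end{align*}
We claim that the order-preserving map $\rho\mapsto\bigl(\rho_d, I_d(\rho)\bigr)_{d\in D}$ is strict.\par
Suppose that $\rho$ is properly contained in $\sigma$ and has the same image.
Choose a pair $\bigl((d, m), (c, n)\bigr)\in\sigma\setminus\rho$ with $c+d$ minimal; by symmetry we may take $c\leq d.$
As $\rho_d=\sigma_d,$ we have $c<d,$ so that $m\in I_d(\sigma)=I_d(\rho).$
Thus $(d, m)\,\rho\,(d', m')$ for some $d'<d$ and $m'\in T.$
But then $\bigl((d', m'), (c, n)\bigr)\in\sigma\setminus\rho,$ contrary to minimality.
This proves the claim.\par
The poset $P=\mathcal{C}(T)\times\mathcal{I}(T)$ is noetherian.
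For finite $D$ so is $P^D,$ and (1) follows.
For (2), take $D=\mathbb{N}_0$ and let $\rho$ be a right congruence on $\mathbb{N}_0\times T.$
Multiplication by the elements $(0, v)$ shows that $\rho$ is a $T$-congruence, and multiplication by $(1, 1_T)$ shows that $\rho_d\subseteq\rho_{d+1}$ and $I_d(\rho)\subseteq I_{d+1}(\rho).$
So our strict map sends $\mathcal{C}(\mathbb{N}_0\times T)$ into $[\mathbb{N}_0, P],$ which is noetherian by Lemma \ref{maps}.
\end{proof}

\begin{prop}
\label{ideals}
Let $S$ and $T$ be right noetherian semigroups, and suppose that $S$ has finitely many principal right ideals.
Then the poset of $(S, T)$-congruences is noetherian.
\end{prop}

\begin{proof}
Let $D=\{sS^1 : s\in S\},$ and let $\rho$ be an $(S, T)$-congruence.
Define an equivalence relation $\rho^{\ast}$ on $D\times T$ by
$$(A, m)\,\rho^{\ast}\,(B, n)\iff A\times\{m\}\text{ and }B\times\{n\}\text{ meet the same }\rho\text{-classes}.$$
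The condition says that each element of either set is $\rho$-related to an element of the other.
It persists if we replace $m, n$ by $mv, nv,$ and also if we enlarge $\rho.$
Hence $\rho^{\ast}$ is a $T$-congruence, and $\rho\mapsto\rho^{\ast}$ is order-preserving.
Next, for $m\in T$ put
$$\rho^m=\{(s, t) : (s, m)\,\rho\,(t, m)\}\in\mathcal{C}(S).$$
Since $\rho^m\subseteq\rho^{mv}$ for all $v\in T,$ the family $(\rho^m)_{m\in T}$ belongs to $[T, \mathcal{C}(S)].$
By Proposition \ref{basis}(1) and Lemma \ref{maps}, the order-preserving map
$$\rho\mapsto\bigl(\rho^{\ast}, (\rho^m)_{m\in T}\bigr)$$
takes its values in a noetherian poset.
It remains to see that it is strict.\par
Suppose that $\rho\subseteq\sigma$ have the same image, and let $(s, m)\,\sigma\,(t, n).$
Then $(su, m)\,\sigma\,(tu, n)$ for all $u\in S^1,$ so $(sS^1, m)$ and $(tS^1, n)$ are related by $\sigma^{\ast}=\rho^{\ast}.$
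In particular, $(s, m)\,\rho\,(t', n)$ for some $t'\in S.$
Now $(t', n)\,\sigma\,(s, m)\,\sigma\,(t, n),$ so $(t', t)\in\sigma^n=\rho^n.$
Therefore $(s, m)\,\rho\,(t', n)\,\rho\,(t, n),$ and we conclude that $\rho=\sigma.$
\end{proof}

To apply this to an inverse semigroup, we need only that $s=ss^{-1}s$ and that idempotents commute.
The first part of the next lemma is contained in \cite[Theorem 4.3]{Kozhukhov}; we include a direct proof.

\begin{lemma}
\label{inverse}
Let $S$ be an inverse semigroup.
\begin{enumerate}
\item If $S$ is right noetherian, then it has finitely many principal right ideals.
\item If $T$ is a monoid, then every right congruence on $S\times T$ is an $(S, T)$-congruence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $sS^1=ss^{-1}S^1,$ it suffices to show that there are finitely many idempotents.
If not, Lemma \ref{subsequence} provides distinct idempotents $e_1, e_2, \dots$ with $e_{i+1}=e_ie_{i+1}=e_{i+1}e_i.$
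The right congruences $\kappa_i=\{(s, t) : e_is=e_it\}$ then satisfy $\kappa_i\subseteq\kappa_{i+1}$ and $(e_i, e_{i+1})\in\kappa_{i+1}\setminus\kappa_i,$ a contradiction.\par
(2) Let $\rho$ be a right congruence, and let $(s, m)\,\rho\,(t, n),$ $u\in S$ and $v\in T.$
Multiplying by $(u, 1)$ gives $(su, m)\,\rho\,(tu, n).$
Now put $e=s^{-1}s$ and $f=t^{-1}t,$ so that $se=s,$ $tf=t,$ $sef=sf$ and $tef=te.$
Multiplying the given pair by each of $(e, v),$ $(ef, v)$ and $(f, v),$ we obtain the three links of
$$(s, mv)\,\rho\,(te, nv)\,\rho\,(sf, mv)\,\rho\,(t, nv),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking preimages under the projection onto $T$ embeds $\mathcal{C}(T)$ in $\mathcal{C}(S\times T),$ which gives the direct implication.
For the converse, let $T$ be right noetherian.\par
(1) Multiplication by the elements $(1, v)$ shows that every right congruence on $S\times T$ is a $T$-congruence, so Proposition \ref{basis}(1) applies.\par
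(2) By Proposition \ref{basis}(2) and induction, $\mathbb{N}_0^k\times T$ is right noetherian for every $k.$
For some $k$ it maps homomorphically onto $S\times T,$ and taking preimages embeds $\mathcal{C}(S\times T)$ in $\mathcal{C}(\mathbb{N}_0^k\times T).$\par
(3) Combine Lemma \ref{inverse} with Proposition \ref{ideals}.
\end{proof}

\begin{remark}
Some of the data used above already occur in \cite{MR}, as ingredients of generating sets.
This is so for the right congruences $\rho_d$ and $\rho^m,$ and for right ideals similar to $I_d(\rho).$
Lemma \ref{maps} takes the place of \cite[Lemma 4.16]{MR}.
When $S$ is a group, $D$ is a singleton and $\rho^{\ast}$ is the projection of $\rho$ to $T,$ as in \cite[Lemma 4.20]{MR}.
It is the passage to principal right ideals that removes the need for subgroups, Brandt semigroups and principal series.
For monoids $T,$ Proposition \ref{basis}(1) appears in \cite[Section 2]{KR}, where it is also obtained by comparing nested congruences; see \cite[Proposition 2.19]{MR} for a version in terms of presentations.
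\end{remark}

Miller and Ru{\v s}kuc ask whether the direct product of two right noetherian monoids can fail to be right noetherian \cite[Open Problem 4.8]{MR}.
We do not settle this, but our proof excludes a further class of factors.

\begin{corollary}
\label{monoids}
Let $S$ and $T$ be right noetherian monoids.
If $S$ has finitely many principal right ideals, then $S\times T$ is right noetherian.
\end{corollary}

\begin{proof}
As both factors have an identity, every right congruence on $S\times T$ is an $(S, T)$-congruence.
Now apply Proposition \ref{ideals}.
\end{proof}

\begin{remark}
By a theorem of Hotzel \cite{Hotzel}, a right noetherian regular semigroup has finitely many right ideals.
Corollary \ref{monoids} therefore covers all right noetherian regular monoids $S.$
Here the identity of $S$ cannot be dispensed with, as the two-element right zero semigroup shows \cite[Example 4.5]{MR}.
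\end{remark}

\section{\large{Free products}\nopunct}

We finish with Theorems 7.1 and 7.2 of \cite{MR}.
Recall that each element of the monoid free product of $M$ and $N$ is represented by a unique {\em reduced word}, that is, a possibly empty word whose letters come alternately from $M\setminus\{1\}$ and $N\setminus\{1\}.$
In place of the case analysis of \cite{MR}, we use Freyd's passage to the monoid algebra \cite{Freyd}, together with the familiar substitution that turns an idempotent into an involution.

\begin{thm}
\label{mfp}
The monoid free product $U$ of two monoids $M$ and $N$ is right noetherian precisely when either one factor is trivial and the other is right noetherian, or $|M|=|N|=2.$
\end{thm}

\begin{proof}
If one factor is trivial, then $U$ is isomorphic to the other, so assume that neither is trivial.\par
($\Rightarrow$) Suppose that, say, $|N|\geq 3.$
Choose $a\in M\setminus\{1\}$ and distinct $b, c\in N\setminus\{1\},$ and put $w_i=(ab)^iac$ for $i\geq 1.$
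The set $U$ is the disjoint union of the sets $wM,$ where $w$ runs over the reduced words that do not end in a letter from $M.$
Fix $k.$
Let $M$ and $N$ act on the set $U$ by right multiplication, except that $M$ is to fix every point of $w_1M\cup\dots\cup w_kM.$
By the universal property of the free product, these two actions extend to an action $\circ$ of $U.$
It defines a right congruence
$$\tau_k=\{(u, v)\in U\times U : 1\circ u=1\circ v\}.$$
When $1\circ w_i$ is computed letter by letter, $a$ is applied only at points $(ab)^j,$ where the action is unchanged.
So $1\circ w_i=w_i,$ and hence $(w_i, w_ia)\in\tau_k$ if and only if $i\leq k.$
Thus, for every $k,$ the pair $(w_{k+1}, w_{k+1}a)$ lies outside the right congruence generated by the pairs $(w_i, w_ia)$ with $i\leq k,$ and $U$ is not right noetherian.\par
($\Leftarrow$) Let $M=\{1, a\}$ and $N=\{1, b\}.$
In the algebra $\mathbb{Q}[U],$ put $x=a$ if $a^2=1$ and $x=2a-1$ if $a^2=a,$ and define $y$ from $b$ in the same way.
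Then $x$ and $y$ generate $\mathbb{Q}[U],$ and $x^2=y^2=1.$
Every word in $x$ and $y$ equals $z^j$ or $xz^j$ for some $j\in\mathbb{Z},$ where $z=xy.$
So $\mathbb{Q}[U]$ is generated by $1$ and $x$ as a right module over the noetherian ring $\mathbb{Q}[z, z^{-1}],$ and therefore its right ideals satisfy the ascending chain condition.
For $\rho\in\mathcal{C}(U),$ the kernel of the natural linear map $\mathbb{Q}[U]\to\mathbb{Q}[U/\rho]$ is a right ideal, and it contains a difference $u-v$ of elements of $U$ if and only if $u\,\rho\,v.$
Sending $\rho$ to this kernel is thus a strict map, so $U$ is right noetherian.
\end{proof}

\begin{corollary}
The semigroup free product $V$ of two semigroups $S$ and $T$ is right noetherian precisely when $|S|=|T|=1.$
\end{corollary}

\begin{proof}
Adjoin new identities to $S$ and $T,$ and let $U$ be the monoid free product of the resulting monoids, so that $V=U\setminus\{1\}.$
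If $|S|=|T|=1,$ then $U$ is right noetherian, and $\rho\mapsto\rho\cup\{(1, 1)\}$ embeds $\mathcal{C}(V)$ in $\mathcal{C}(U).$
Otherwise the first half of the preceding proof applies to $V,$ since the elements $w_i$ and $w_ia$ lie in $V$ and each $\tau_k$ restricts to a right congruence on $V.$
\end{proof}

\end{document}
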